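\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact Minimum-Time Transitions from Thermal Equilibrium to Any Average Energy of the Quantum Parametric Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fastest way to drive a quantum parametric oscillator from thermal equilibrium to a prescribed average energy, when its frequency is confined between its initial and final values. Earlier work gave a list of candidate controls for a restricted range of energies. We identify the optimal control for every frequency ratio and every attainable energy. It is unique except at a discrete sequence of thresholds, at each of which it gains exactly two switchings. We then find the exact range of optimality of the three-jump protocol, the sharp logarithmic law for the cooling time, and the quantum finite-time availability for every duration.
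\end{abstract}

\section{Introduction}

The power of a quantum heat machine is limited by the speed at which its working medium can be expanded and compressed. The standard model for this limitation is a harmonic oscillator whose frequency is the control \cite{Kosloff17}. Salamon, Hoffmann, Rezek and Kosloff \cite{Salamon09} showed that the maximum work available from lowering the frequency from $\omega_0$ to $\omega_f$ can be extracted in finite time with three frequency jumps. Stefanatos \cite{StefTAC}, building on \cite{SSL11}, found that protocols with more jumps can be faster. In \cite{StefPRE} he obtained from them a cooling time of about $2.5\,\omega_0^{-1}\ln(\omega_0/\omega_f)$ for large frequency ratios. Shorter processes leave some excess energy in the oscillator, and the work they can deliver is called the quantum finite-time availability \cite{HS15,HSS15}.

The work closest to ours is \cite{StefSIAM}, where Stefanatos studied the minimum time to reach a fixed average energy between the adiabatic and sudden-quench values. His Theorem 2 describes the extremals by a number of switchings, a sign, and a root of a transcendental equation. It does not say which number, sign or root is optimal. In his example this is decided by computing ten candidates, and the same selection problem remains for the thermal target in \cite{StefTAC}. For high energies, repeated quarter-period jumps were proposed as a source of squeezing in \cite{JA92}, and jump protocols were found by numerical optimization in \cite{GL}. The minimum-time energy problem for a single classical trajectory was treated in \cite{Andresen11}.

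In the present article we solve the selection problem and remove the restriction on the energy. Theorem \ref{main} gives all optimal controls, for every frequency ratio and every attainable final energy. The target is measured by a logarithmic variable $D$. There are thresholds $\Delta_0<\Delta_1<\cdots$, interlaced with an explicit arithmetic progression, such that between $\Delta_n$ and $\Delta_{n+1}$ the optimal control is unique, has $2n+1$ switchings, and is given by the smallest root of one algebraic equation.

The bang-bang structure and the switching times are due to \cite{StefTAC,StefSIAM}, in the ranges treated there. We derive them again because we need a different parametrization, and because abnormal extremals occur at high energies. The expression of the quantum energy through classical solutions goes back to Husimi \cite{Husimi53}, and a representation by two classical oscillators was used for control in \cite{HAS13}. The new element is the global comparison of the extremals.

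Section \ref{sec:form} states the problem and section \ref{sec:sol} solves it. Section \ref{sec:app} contains the thermodynamic applications, and section \ref{sec:con} concludes.

\section{Formulation of the optimal control problem}
\label{sec:form}

Consider the Hamiltonian
\[
\hat H=\frac{\hat p^2}{2m}+\frac{m\omega^2(t)\hat q^2}{2},
\]
where $\omega=\omega_0$ for $t\le0$, $\omega=\omega_f$ for $t\ge T$, and $\omega_f\le\omega(t)\le\omega_0$ in between. Jumps are allowed, also at the endpoints. We choose units with $m=\omega_0=1$ and set
\[
a=\frac{\omega_f}{\omega_0}\in(0,1),\qquad c=1-a^2,\qquad \ell=\ln\frac1a,\qquad u=\omega^2\in[a^2,1].
\]
The Heisenberg equations have the same form as the classical system
\begin{equation}\label{classical}
\dot q=p,\qquad \dot p=-uq .
\end{equation}
Its propagator $M(t)\in SL(2,\mathbb R)$ starts at the identity and satisfies
\begin{equation}\label{system}
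\dot M=JH_uM,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad H_u=\diag(u,1).
\end{equation}

The initial state is thermal with average energy $E_0$, so $\langle\hat q^2\rangle=\langle\hat p^2\rangle=E_0$ and $\langle\hat q\hat p+\hat p\hat q\rangle=0$. The symmetrized second moments at time $t$ therefore form the matrix $E_0MM^\top$. Let $S=\diag(a^{1/2},a^{-1/2})$, and write the singular values of $SM(t)$ as $e^{\pm\rho(t)/2}$ with $\rho\ge0$. If the frequency is set to $\omega_f$ at time $t$, the average energy is
\[
E(t)=\frac{aE_0}{2}\tr(SMM^\top S)=E_{min}\cosh\rho(t),\qquad E_{min}=aE_0 .
\]
The value $\rho=0$ corresponds to thermal equilibrium at frequency $\omega_f$. Since $\rho(0)=\ell$, a sudden quench gives $E_{sc}=E_{min}\cosh\ell$ in zero time.

\begin{prob}\label{problem}
Given $E_f=E_{min}\cosh\rho_f\ne E_{sc}$ with $\rho_f\ge0$, find all measurable controls $u(t)\in[a^2,1]$ which achieve $\rho(T)=\rho_f$ in minimum time $T$.
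\end{prob}

We speak of \emph{cooling} if $E_f<E_{sc}$ and of \emph{heating} if $E_f>E_{sc}$. The final frequency is $\omega_f$ in both cases, and \cite{StefSIAM} treats $E_{min}<E_f<E_{sc}$. Put $\epsilon=1$ for cooling, $\epsilon=-1$ for heating, and
\begin{equation}\label{D}
D=\ell-\epsilon\rho_f .
\end{equation}
Thus $0<D\le\ell$ for cooling and $D>2\ell$ for heating. We denote the minimum time by $\mathcal T(D)$.

To interpret $D$, define the \emph{attenuation} of a nonzero solution of (\ref{classical}) by
\[
\Lambda=\ln\frac{p^2(0)+q^2(0)}{p^2(T)+a^2q^2(T)} .
\]
By the definition of $\rho$,
\begin{equation}\label{range}
\ell-\rho(T)\le\Lambda\le\ell+\rho(T),
\end{equation}
and the two bounds are attained by the solutions starting at the right singular vectors of $SM(T)$.

Problem \ref{problem} also covers compression from $\omega_f$ to $\omega_0$. The time-reversed control has propagator $RM(T)^{-1}R$, with $R=\diag(1,-1)$. It therefore multiplies the energy of a thermal state of frequency $\omega_f$ by $a^{-1}\cosh\rho(T)$, with the same $\rho(T)$.

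\section{Optimal solution}
\label{sec:sol}

We use the maximum principle in the following form \cite{Pontryagin,AS04}.

\begin{theorem}[Maximum principle]\label{pmp}
Suppose that $u(t)$ steers a smooth system $\dot x=f(x,u)$ on a manifold, with compact control set, from a point to a submanifold in minimum time $T$. Then there is a nonzero covector $\lambda(t)$ along the trajectory such that:
\begin{enumerate}
\item its pairing with every solution of the variational equation is constant;
\item for almost every $t$, $u(t)$ maximizes $\langle\lambda(t),f(x(t),u)\rangle$, and the maximum is a constant $k\ge0$;
\item $\lambda(T)$ annihilates the tangent space of the target.
\end{enumerate}
\end{theorem}

As in \cite{StefSIAM}, an $X$-segment has $u=a^2$ and a $Y$-segment has $u=1$. Subscripts give durations, and concatenations are read from left to right. Controls which agree almost everywhere are identified. For $0\le x\le\infty$ define
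\begin{gather*}
\xi(x)=\int_x^\infty\frac{dy}{y^2+a^2}=\frac1a\arctan\frac ax,\qquad
\eta(x)=\int_x^\infty\frac{dy}{y^2+1}=\arctan\frac1x,\\
P(x)=\pi-\eta(x)+\xi(x),\qquad L(x)=\ln\frac{x^2+1}{x^2+a^2}.
\end{gather*}
All four functions are strictly decreasing, and
\begin{equation}\label{derivs}
L'(x)=\frac{2cx}{x^2+1}\,\xi'(x)=\frac{2cx}{x^2+a^2}\,\eta'(x)=2xP'(x).
\end{equation}

The slope $y=p/q$ of a solution of (\ref{classical}) obeys $\dot y=-(y^2+u)$, and passes from $-\infty$ to $+\infty$ at each zero of $q$. Given $z,k_1,\dots,k_n,w\ge0$, apply the control
\begin{equation}\label{word}
X_{\xi(z)}\;Y_{\pi-\eta(k_1)}X_{\xi(k_1)}\cdots Y_{\pi-\eta(k_n)}X_{\xi(k_n)}\;Y_{\eta(w)}
\end{equation}
to a solution with $y(0)=-z$. Its $XY$ junctions occur at $q=0$, its $j$th $YX$ junction occurs at $y=-k_j$, and its final slope is $w$. Since $p^2+uq^2$ is constant on each segment, its attenuation is
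\begin{equation}\label{atten}
\Lambda=L(z)+L(k_1)+\dots+L(k_n)+L(w).
\end{equation}

\begin{definition}
For $z>0$ let
\begin{equation}\label{kw}
\sigma=z+\frac1z,\qquad k=\frac c\sigma,\qquad w=\frac{\sigma+\epsilon\sqrt{\sigma^2-4a^2}}2 .
\end{equation}
We denote by $U_n(z)$ the control (\ref{word}) with all $k_j=k$. It has $2n+1$ switchings, and its duration and the attenuation (\ref{atten}) are
\begin{equation}\label{TD}
T_n(z)=\xi(z)+nP(k)+\eta(w),\qquad D_n(z)=L(z)+nL(k)+L(w).
\end{equation}
Values at $z=0$ and $z=\infty$ are understood as limits.
\end{definition}

The two possible values of $w$ are the roots of $w+a^2/w=\sigma$, one on each side of $a$. Hence
\begin{equation}\label{equal}
k=\frac{cz}{z^2+1}=\frac{cw}{w^2+a^2},\qquad D_n'(z)=2k\,T_n'(z),
\end{equation}
where the last identity follows from (\ref{derivs}). Both $k$ and $w$ are invariant under $z\mapsto1/z$. With $\Delta_0=(1-\epsilon)\ell$ we have $D_0(\infty)=\Delta_0$ and, for $n\ge1$,
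\begin{equation}\label{ends}
D_n(\infty)=D_{n-1}(0)=\Delta_0+2n\ell,\qquad T_n(\infty)=T_{n-1}(0)+\frac\pi2 .
\end{equation}
We will also use
\[
\alpha=\Big(z+\frac{a^2}z\Big)\Big(z-\frac1z\Big),\qquad
\beta=\Big(w+\frac1w\Big)\Big(w-\frac{a^2}w\Big).
\]
For either root $w$ we have $z+a^2/z<\sigma<w+1/w$ and $|z-1/z|=\sqrt{\sigma^2-4}<\sqrt{\sigma^2-4a^2}=|w-a^2/w|$. Therefore
\begin{equation}\label{ab}
|\alpha|<|\beta| .
\end{equation}

\begin{proposition}\label{extremals}
If $n\ge0$, $0\le z<\infty$ and $D_n(z)=D$, then $U_n(z)$ reaches the target energy. Problem \ref{problem} has an optimal control, and every optimal control is of this form.
\end{proposition}

\begin{proof}
Let $(q_1,p_1)$ and $(q_2,p_2)$ be the solutions of (\ref{classical}) starting at
\[
v_1=(\cos\theta,-\sin\theta)^\top,\qquad v_2=(\sin\theta,\cos\theta)^\top,
\]
and let $y=p_1/q_1$. From $q_1p_2-q_2p_1=1$ we obtain, whenever $q_1\neq0$,
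\begin{equation}\label{wronski}
p_1p_2+uq_1q_2=y+(y^2+u)q_1q_2 .
\end{equation}
The vectors $v_1,v_2$ are right singular vectors of $SM(T)$ exactly when
\begin{equation}\label{terminal}
p_1p_2+a^2q_1q_2=0\quad\text{at }t=T .
\end{equation}

\emph{Feasibility.} Apply $U_n(z)$ and take $\theta=\arctan z$. The left side of (\ref{wronski}) is constant on each segment and equals $-k$ on the first. At each junction $q_1=0$ or $y=-k$. By induction, $q_1q_2=0$ at every junction and the value $-k$ persists. At the final time, (\ref{wronski}) and (\ref{equal}) give
\[
q_1q_2=-\frac{w+k}{w^2+1}=-\frac kc,
\]
which implies (\ref{terminal}). Thus $\rho(T)=|D_n(z)-\ell|=\rho_f$. By (\ref{ends}), every $D>\Delta_0$ is a value of some $D_n$, so the target is reachable. The target is closed and (\ref{system}) is bilinear with compact convex control set, so an optimal control exists by Filippov's theorem \cite{AS04}.

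\emph{Form of an optimal control.} The target
\[
S^{-1}SO(2)\diag(e^{\rho_f/2},e^{-\rho_f/2})SO(2)
\]
is an orbit of a compact group, hence a submanifold, also when $\rho_f=0$. It is invariant under right multiplication by rotations. It is also invariant under the $X$-flow, since $SJH_{a^2}S^{-1}=aJ$.

A tangent vector at $M$ has the form $JHM$ with $H$ symmetric. A covector is a symmetric matrix $\Gamma$, with pairing $\tr(\Gamma H)$. The variational solutions are $MJK=J(M^{-\top}KM^{-1})M$ with $K$ symmetric and constant. Theorem \ref{pmp} therefore gives
\[
\Gamma(t)=M\Gamma(0)M^\top,\qquad \tr\Gamma(0)=0,\qquad \tr(\Gamma(T)H_{a^2})=0 .
\]
After a positive rescaling, $\Gamma(0)=-(v_1v_2^\top+v_2v_1^\top)/2$ for some $\theta\in[0,\pi)$. The last condition becomes (\ref{terminal}), and the maximum condition becomes
\[
p_1p_2+uq_1q_2=-k,\qquad u=a^2\ \text{ if } q_1q_2>0,\qquad u=1\ \text{ if } q_1q_2<0 .
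\]
The zeros of $q_1q_2$ are simple, so the control has finitely many segments.

An initial $Y$-segment or a final $X$-segment could be deleted without changing $\rho(T)$. Hence the control starts with $X$ and ends with $Y$. In particular $\theta\in[0,\pi/2)$, and $k=cz/(z^2+1)$ with $z=\tan\theta$. By (\ref{wronski}), $u=1$ where $y>-k$ and $u=a^2$ where $y<-k$. At the final time (\ref{terminal}) gives $cq_1q_2=-k$, so by (\ref{wronski}) the final slope $w$ satisfies $k=cw/(w^2+a^2)$. Thus the control is (\ref{word}) with all $k_j=k$, and the attenuation $\Lambda$ of $(q_1,p_1)$ is one of $\ell\pm\rho_f$.

If $z=0$, then $k=w=0$ and $\Lambda=2(n+2)\ell$. This forces heating and $\Lambda=D$, as required. From now on let $z>0$.

\emph{The value of $\Lambda$.} Put $e_i=p_i^2+a^2q_i^2$, so that $e_1+e_2=2a\cosh\rho$. At time $T$, (\ref{terminal}) gives $q_1p_1/e_1=-q_2p_2/e_2=k/c$. The left derivative of $e_1+e_2$ at $T$ is therefore
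\[
-2c(q_1p_1+q_2p_2)=-2k(e_1-e_2).
\]
Since $T$ is the first hitting time, this is nonpositive for cooling and nonnegative for heating. So $\epsilon(e_1-e_2)\ge0$, which means $\Lambda=\ell-\epsilon\rho_f=D$.

\emph{The root $w$.} For cooling, $L(w)\le D\le\ell=L(\sqrt a)$, so $w>a$, in agreement with (\ref{kw}). For heating, suppose that $w>a$, so that $\beta>0$. Lengthen the first segment by $t$ and shorten the last by $t$. For small $t$ this is a control of the form (\ref{word}) with the same duration. By (\ref{derivs}) and (\ref{ab}), its attenuation (\ref{atten}) satisfies
\[
\Lambda'(0)=2k-2k=0,\qquad \Lambda''(0)=\frac{2c}{\sigma^2}(\alpha+\beta)>0 .
\]
By (\ref{range}), for small $t\ne0$ the new control has $\rho(T)>\rho_f>\rho(0)$. It meets the target before time $T$, a contradiction.
\end{proof}

It remains to choose among the pairs $(n,z)$ with $D_n(z)=D$. We first describe the roots for fixed $n$. For the thermal target, uniqueness of the root in $(0,1]$ also follows from Lemma 1 of \cite{StefPRE}.

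\begin{proposition}\label{shape}
For each $n\ge0$ there is $\bar z_n\in(1,\infty]$ such that $T_n'$ and $D_n'$ are negative on $(0,\bar z_n)$ and positive on $(\bar z_n,\infty)$. We have $\bar z_0=\infty$. For heating, $\bar z_n=\infty$ exactly when $n\le a^2/c$.
\end{proposition}

\begin{proof}
By (\ref{equal}) it suffices to treat $T_n$. Differentiation and (\ref{ab}) give
\[
T_0'(z)=-\frac{1+\alpha/\beta}{z^2+a^2}<0 .
\]
On $(0,1]$ the function $k$ increases, so $T_n'<0$ there. For $z>1$,
\[
T_n'(z)=\frac{\sigma'k^2\,(n-N)}{(k^2+1)(k^2+a^2)},\qquad
N=\frac{(k^2+1)(k^2+a^2)}{k^2}\Big(\frac1\alpha+\frac1\beta\Big).
\]
We have the factorizations
\[
\sigma^2(k^2+a^2)=\Big(z+\frac{a^2}z\Big)\Big(a^2z+\frac1z\Big),\qquad
\sigma^2(k^2+1)=\Big(w+\frac1w\Big)\Big(w+\frac{a^4}w\Big).
\]
With $A=(1-4/\sigma^2)^{-1/2}$ and $B=(1-4a^2/\sigma^2)^{-1/2}$, they yield
\begin{align*}
c^2N&=(k^2+1)\frac{a^2z+1/z}{z-1/z}+(k^2+a^2)\frac{w+a^4/w}{w-a^2/w}\\
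&=(k^2+1)\frac{(1+a^2)A-c}{2}+(k^2+a^2)\frac{\epsilon(1+a^2)B+c}{2}\\
&=\frac{1+a^2}2\Big[cA+(k^2+a^2)(A+\epsilon B)\Big]-\frac{c^2}2 .
\end{align*}
The series $A+\epsilon B=\sum_{j\ge0}\binom{2j}{j}(1+\epsilon a^{2j})\sigma^{-2j}$ has nonnegative coefficients, and $k^2=c^2\sigma^{-2}$. Hence $N$ decreases strictly from $+\infty$ as $z$ runs over $(1,\infty)$. So $n-N$ changes sign at most once. For $\epsilon=-1$ the limit of $N$ is $a^2/c$.
\end{proof}

Let $I_n=(D_n(\bar z_n),D_n(0)]$. For $D\in I_n$, let $z_n(D)\in[0,\bar z_n)$ be the smallest nonnegative root of $D_n(z)=D$, and put $\Theta_n(D)=T_n(z_n(D))$. This function is continuous, and in the interior of $I_n$
\begin{equation}\label{slope}
\Theta_n'(D)=\frac1{2k(z_n(D))}.
\end{equation}
For cooling we use these definitions also when $D>\ell$, although such values do not correspond to a target.

For $n\geq1$ consider
\[
G_n=\Theta_n-\Theta_{n-1}\qquad\text{on}\qquad I_n\cap I_{n-1}=(D_n(\bar z_n),D_{n-1}(0)].
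\]
By (\ref{ends}), this interval is empty exactly when $\bar z_n=\infty$. The next proposition is the central step: consecutive families exchange their order at most once.

\begin{proposition}\label{crossing}
Let $n\ge1$ and $\bar z_n<\infty$. Then $G_n$ is strictly decreasing, and it is positive near the left end of its domain. Moreover,
\[
T_n(z)\ge\Theta_{n-1}(D_n(z))+\frac\pi2\qquad(z\ge\bar z_n),
\]
so a root $z\ge\bar z_n$ never gives an optimal control.
\end{proposition}

\begin{proof}
We claim that, for $z,z'>0$,
\begin{equation}\label{key}
D_{n-1}(z)=D_n(z')\quad\Longrightarrow\quad k(z)<k(z').
\end{equation}
Write $\hat z=\min(z,1/z)$, and similarly for $z'$. Since $k(z')<\hat z'$, we have $L(k(z'))>L(\hat z')$. The invariance of $k$ and $w$ under $z\mapsto1/z$ then gives
\[
D_{n-1}(\hat z)\ge D_{n-1}(z)=D_n(z')>D_{n-1}(\hat z').
\]
On $(0,1]$ the function $D_{n-1}$ decreases and $k$ increases. This proves (\ref{key}), and (\ref{slope}) now gives $G_n'<0$.

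For $z\ge\bar z_n$ we have $D_{n-1}(z)<D_n(z)<D_n(\infty)=D_{n-1}(0)$, so $D_n(z)$ is interior to $I_{n-1}$. Put $\psi(z)=T_n(z)-\Theta_{n-1}(D_n(z))$. By (\ref{key}),
\[
\psi'(z)=D_n'(z)\left[\frac1{2k(z)}-\Theta_{n-1}'(D_n(z))\right]\le0 ,
\]
and $\psi(\infty)=\pi/2$ by (\ref{ends}). Hence $\psi\ge\pi/2$. Finally, $G_n$ tends to $\psi(\bar z_n)$ at the left end of its domain.
\end{proof}

\begin{definition}\label{thresholds}
For $n\ge1$, the \emph{threshold} $\Delta_n$ is the unique zero of $G_n$ if there is one. Otherwise $\Delta_n=D_{n-1}(0)=\Delta_0+2n\ell$.
\end{definition}

To order and locate the thresholds, we show that all the curves $(T_n,D_n)$ have a common supporting line.

\begin{proposition}\label{support}
The equation
\begin{equation}\label{kstar}
L(k_*)=2k_*P(k_*)
\end{equation}
has a unique positive root, and $k_*<c/2$. Let $z_*\in(0,1)$ satisfy $k(z_*)=k_*$, and put $C=D_0(z_*)-2k_*T_0(z_*)$. Then, for all $n\ge0$ and $0\le z<\infty$,
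\[
D_n(z)-2k_*T_n(z)\le C,
\]
with equality exactly when $z=z_*$.
\end{proposition}

\begin{proof}
The function $L(x)-2xP(x)$ equals $2\ell$ at zero and has derivative $-2P(x)$, where $P>\pi$. The number $L(c/2)=\ln[1+4c/(2-c)^2]$ is at most $9c/4$ if $c\le2/3$, and it is always less than $\ln5$. Thus $L(c/2)<\pi c<cP(c/2)$, which proves the first assertion.

The function $L(x)-2k_*P(x)$ has derivative $2(x-k_*)P'(x)$, so it has its unique maximum, zero, at $k_*$. It remains to show that $F=D_0-2k_*T_0$ has its unique maximum at $z_*$. Since $F'=2(k-k_*)T_0'$, this function increases on $(0,z_*)$, decreases on $(z_*,1/z_*)$, and then increases. So we need only check that $F(z_*)>F(\infty)$.

By (\ref{derivs}), $L-2k_*\xi$ increases on $(0,z_*)$, an interval which contains $k_*$. Hence
\[
L(z_*)-2k_*\xi(z_*)>L(k_*)-2k_*\xi(k_*)=2k_*[\pi-\eta(k_*)]>\pi k_* .
\]
Let $w_*=w(z_*)$. For cooling, $L(w_*)-2k_*\eta(w_*)>-\pi k_*$, so $F(z_*)>0=F(\infty)$. For heating, $w_*<a$, and (\ref{derivs}) shows that $L-2k_*\eta$ increases on $(0,w_*)$. So $F(z_*)>L(0)-2k_*\eta(0)=F(\infty)$.
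\end{proof}

We can now give the complete solution. Set
\[
D_n^*=D_n(z_*)=D_0(z_*)+nL(k_*).
\]

\begin{theorem}\label{main}
Let $0<\omega_f<\omega_0$, let $E_f\ge E_{min}$ be different from $E_{sc}$, and define $D$ by (\ref{D}).
\begin{enumerate}
\item The thresholds interlace with the arithmetic progression $D_n^*$:
\begin{equation}\label{interlace}
\Delta_0<D_0^*<\Delta_1<D_1^*<\Delta_2<\cdots .
\end{equation}
\item Let $n$ be the integer with $\Delta_n<D\le\Delta_{n+1}$, and let $z$ be the smallest nonnegative root of
\begin{equation}\label{algebraic}
\frac{z^2+1}{z^2+a^2}\left(\frac{k^2+1}{k^2+a^2}\right)^{n}\frac{w^2+1}{w^2+a^2}=e^D ,
\end{equation}
where $k,w$ are given by (\ref{kw}). Then the control $U_n(z)$, with $2n+1$ switchings, is optimal. In units of $\omega_0^{-1}$, the minimum time is
\[
\mathcal T(D)=\frac1a\arctan\frac az+n\left(\frac\pi2+\arctan k+\frac1a\arctan\frac ak\right)+\arctan\frac1w .
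\]
\item This is the only optimal control, unless $D=\Delta_{n+1}$ and this threshold is a zero of $G_{n+1}$. In that case there is exactly one more, namely $U_{n+1}(z_{n+1}(D))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $D>\Delta_0$ belongs to some $I_n$, by (\ref{ends}). It belongs to only finitely many, since $D_n\ge nL(c/2)$. Call $n$ \emph{minimizing} at $D$ if $D\in I_n$ and $\Theta_n(D)\le\Theta_m(D)$ whenever $D\in I_m$. By Propositions \ref{extremals}--\ref{crossing}, the optimal controls for a target $D$ are exactly the $U_n(z_n(D))$ with $n$ minimizing.

Suppose that $n$ is minimizing at $D>\Delta_0$. We claim that
\begin{equation}\label{necessary}
\Delta_n\le D\le\Delta_{n+1},\qquad\text{and $D=\Delta_n$ only if $G_n(D)=0$.}
\end{equation}
For $n=0$ the lower bound is strict by assumption. For $n\ge1$, either $D>D_{n-1}(0)\ge\Delta_n$, or $G_n(D)$ is defined and nonpositive. In the second case Proposition \ref{crossing} shows that $G_n$ has a zero $\Delta_n\le D$. For the upper bound, suppose that $D>\Delta_{n+1}$. Since $D\le D_n(0)$, the threshold $\Delta_{n+1}$ is then a zero of $G_{n+1}$, and $G_{n+1}(D)<0$. This contradicts the choice of $n$.

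By Proposition \ref{support}, $n$ is the only minimizing index at $D_n^*$. Thus $D_n^*$ is not a zero of $G_n$ or of $G_{n+1}$. Since also $D_n^*<D_n(0)$, (\ref{necessary}) gives $\Delta_n<D_n^*<\Delta_{n+1}$. This proves (\ref{interlace}).

It now follows from (\ref{necessary}) that $n$ is the only minimizing index on $(\Delta_n,\Delta_{n+1})$. At $\Delta_{n+1}$ only $n$ and $n+1$ can be minimizing. If $G_{n+1}$ vanishes there, both are. Otherwise $n+1$ is excluded by (\ref{necessary}).
\end{proof}

Thus, as the target moves away from $E_{sc}$, the optimal number of switchings runs through $1,3,5,\dots$ without skipping or returning. By (\ref{interlace}), the optimal $n$ is obtained by rounding $\max\{0,(D-D_0^*)/L(k_*)\}$ up or down, and a single threshold decides which.

\begin{corollary}\label{speed}
For every target, $\mathcal T(D)\ge(D-C)/(2k_*)$, with equality exactly when $D$ is one of the $D_n^*$. Moreover,
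\[
\mathcal T(D)=\frac{D-C}{2k_*}+O\Big(\frac1D\Big)\qquad(D\to\infty),
\]
for fixed $a$ in the heating case, and uniformly over $0<a\le e^{-D}$ in the cooling case.
\end{corollary}

\begin{proof}
The first assertion follows from Propositions \ref{extremals} and \ref{support}. For the second, choose $n$ with $D_{n-1}^*<D\le D_n^*$. For large $n$,
\[
D_n^*-D_n(1)\ge n[L(k_*)-L(c/2)]>L(k_*),
\]
so $z_n(D)\in[z_*,1)$. The corresponding $k$ satisfies $n[L(k_*)-L(k)]\le D_n^*-D<L(k_*)$, whence $0\le k-k_*=O(1/n)$. Integrating (\ref{slope}) from $D$ to $D_n^*$ gives
\[
\Theta_n(D)-\frac{D-C}{2k_*}\le L(k_*)\Big(\frac1{2k_*}-\frac1{2k}\Big)=O\Big(\frac1n\Big).
\]
For cooling, all the functions involved are smooth in $a^2$ up to $a=0$ at positive arguments, and $k_*$ tends to a limit in $(0,1/2)$. So the estimates are uniform as $a\to0$.
\end{proof}

In the notation of \cite{StefSIAM}, $a=\gamma^{-2}$ and $s=k^2$, while the signs $+$ and $-$ correspond to $z\le1$ and $z\ge1$. We next show that, in the range treated there, the sign $-$ is never optimal with more than one switching.

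\begin{proposition}\label{sign}
Consider cooling and let $n\ge1$. If $D_n(z)\le\ell$ for some $z$, then $a<1/6$. If $a<1/6$, then $\Delta_n>D_n(1)$. In particular, an optimal control $U_n(z)$ has $z<1$.
\end{proposition}

\begin{proof}
If $D_n(z)\le\ell=L(\sqrt a)$, then $\sqrt a<k<1/2$, so $a<1/4$. Since $z,w<\sigma$ and $k<1/\sigma$,
\[
\frac1a>e^{2L(\sigma)+L(1/\sigma)}>\Big(1+\frac{2c}{1+\sigma^2}\Big)\frac{1+\sigma^2}{1+a^2\sigma^2}.
\]
Hence $1>a(1+2c)+a(1-a)\sigma^2\ge7a-4a^2-2a^3$. This polynomial increases on $[0,1/4]$ and exceeds $1$ at $1/6$, so $a<1/6$.

Now let $a<1/6$. Since $w(1)=1+\sqrt c>1.9$,
\[
e^{D_1(1)}<2\cdot5\cdot1.3=13<\frac{85}{4+81a^2}=e^{L(2/9)}<e^{D_0(2/9)} .
\]
As $k\le c/2$, it follows that $D_n(1)<D_{n-1}(2/9)$. The interval $[D_{n-1}(1),D_n(1)]$ has length $L(c/2)<\ln5$, and on it
\[
\Theta_{n-1}'\le\frac1{2k(2/9)}=\frac{85}{36c}<\frac{17}7 .
\]
Also $P(c/2)>P(1/2)>\pi-\arctan2+2-8a^2/3>3.95$, while $\frac{17}7\ln5<3.92$. Therefore
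\[
G_n(D_n(1))>P(c/2)-\tfrac{17}7\ln5>0 ,
\]
and so $\Delta_n>D_n(1)$. The last assertion follows from (\ref{necessary}).
\end{proof}

As a check on (\ref{algebraic}), take $n=0$ and the thermal target $D=\ell$. The root is $z=aw=\sqrt{a(1+a+a^2)}$, and
\[
T_0(z)=\frac12\Big(1+\frac1a\Big)\arccos\frac{1+a^2}{(1+a)^2},
\]
which is the duration of the three-jump protocol of \cite{Salamon09}.

\section{Applications in quantum thermodynamics}
\label{sec:app}

The decimal values in this section are numerical illustrations and are not used in proofs.

\subsection{Critical frequency ratios for transitions between thermal states}

For the thermal target $D=\ell$, a change of the frequency ratio moves both the target and the thresholds. We show that the target still crosses each threshold exactly once.

\begin{theorem}\label{ratios}
There are numbers $1=r_0<r_1<r_2<\cdots$, with $r_n>6n$, which have the following property. If $r_n<\omega_0/\omega_f<r_{n+1}$, the minimum-time control between the thermal states is unique and has $2n+1$ switchings. If $\omega_0/\omega_f=r_n$ with $n\ge1$, there are exactly two optimal controls, with $2n-1$ and $2n+1$ switchings.
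\end{theorem}

\begin{proof}
Fix $n\ge1$ and let $a=e^{-\ell}$ vary. On the closed set $V=\{\ell>0:D_n(1)\le\ell\}$ the roots $z=z_{n-1}(\ell)$ and $z'=z_n(\ell)$ satisfy $0<z<z'\le1$. They are simple, so $h(\ell)=G_n(\ell)$ depends smoothly on $\ell$. By Proposition \ref{sign}, $a<1/6$ on $V$. We first prove that $h'<0$.

Let $\partial$ denote differentiation of (\ref{TD}) with respect to $\ell$, with the arguments $z,k,w$ held fixed. By (\ref{derivs}) and (\ref{equal}), the variation of these arguments contributes to $D_m$ exactly $2k$ times what it contributes to $T_m$. Hence, for $m=n-1,n$ and at the respective root,
\[
\frac{d}{d\ell}\Theta_m(\ell)=\partial T_m+\frac{1-\partial D_m}{2k}.
\]
We have $\partial\eta=0$ and
\[
\partial L(x)=\frac{2a^2}{x^2+a^2}=\frac{2a^2}c\big(e^{L(x)}-1\big),\qquad
0\le\partial\xi(x)=\int_x^\infty\frac{2a^2\,dy}{(y^2+a^2)^2}\le\frac{\partial L(x)}{2x}.
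\]
Since $z>k$, it follows that $0\le\partial T_m\le\partial D_m/(2k)$. Since $e^x-1$ is superadditive on $[0,\infty)$, we also have $\partial D_m\le2a^2(e^\ell-1)/c=2a/(1+a)$. Writing $k,w$ for the values at $z$ and $k',w'$ for those at $z'$, we obtain
\begin{equation}\label{hprime}
h'\le\frac1{2k'}-\frac{1-a}{1+a}\,\frac1{2k}.
\end{equation}

For $0<x<x'$,
\[
e^{L(x)-L(x')}\le\frac{x'^2(1+x^2)}{x^2(1+x'^2)} .
\]
The right side is at most $(k'/k)^2$ for the pair $k,k'$, and at most $2(k'/k)^2$ for the pair $z,z'$. Since $w>w'$, the equality $D_{n-1}(z)=D_n(z')$ gives
\[
\frac92<e^{L(1/2)}<e^{L(k')}<e^{L(z)-L(z')+(n-1)[L(k)-L(k')]}\le2\Big(\frac{k'}k\Big)^{2n}.
\]
Moreover $\ell>nL(k')$, so $1/a>\max\{6,(9/2)^n\}\ge6n$. Consequently
\[
\ln\frac{k'}k>\frac{\ln(3/2)}n>\frac{12}{35n}>\frac{2a}c\ge\ln\frac{1+a}{1-a},
\]
and (\ref{hprime}) gives $h'<0$.

Let $\Omega=\{\ell>0:\Delta_n\le\ell\}$. On $\Omega$ we have $\Delta_n<2n\ell$, so $\Delta_n$ is a zero of $G_n$, and Proposition \ref{sign} gives $D_n(1)<\ell$. Thus $\Omega=\{\ell\in V:h(\ell)\le0\}$ is closed and lies in the interior of $V$. It contains all large $\ell$, because $\Delta_n<D_n^*$ and $D_n^*$ is bounded as $a\to0$. Since $h'<0$, it follows that $\Omega$ is a half-line $[\ln r_n,\infty)$, on which $h$ vanishes exactly at the endpoint.

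So $\ell-\Delta_n$ has the sign of $1/a-r_n$, and $r_n>6n$. By (\ref{interlace}), $r_n<r_{n+1}$. Theorem \ref{main} completes the proof.
\end{proof}

In particular, the three-jump protocol is optimal if and only if $\omega_0/\omega_f\le r_1$, where numerically $r_1\approx49.1$.

As $a\to0$ we have $k_*=\kappa+O(a^2)$ and $C=C_0+O(a^2)$, where
\[
\ln(1+\kappa^{-2})=2+\kappa(\pi+2\arctan\kappa),\qquad \kappa\approx0.2436,\qquad C_0\approx0.827 .
\]
By Corollary \ref{speed}, the minimum time between the thermal states satisfies
\[
\omega_0T_{min}=\frac{\ln(\omega_0/\omega_f)-C_0}{2\kappa}+O\Big(\frac1{\ln(\omega_0/\omega_f)}\Big).
\]
The coefficient $2.5$ of \cite{StefPRE} is thus replaced by the best possible value $1/(2\kappa)\approx2.052$.

\subsection{Minimum driving time and finite-time availability}

Consider the Otto refrigerator of \cite{Abah16,StefSIAM}, with reservoir temperatures $\vartheta_c<\vartheta_h$ and $\omega_0/\omega_f>\vartheta_h/\vartheta_c$. It extracts heat when the expansion ends below the equilibrium energy at the cold temperature, that is, when $\rho(T)<\rho_f$ with
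\[
\cosh\rho_f=\frac{\coth(\hbar\omega_f/2k_b\vartheta_c)}{\coth(\hbar\omega_0/2k_b\vartheta_h)} .
\]
If $\rho_f<\ell$, the limiting driving time is $\mathcal T(\ell-\rho_f)$.

The example in section 4.1 of \cite{StefSIAM} has $a=0.01$ and $D=\ln64\approx4.16$. Here $\Delta_1\approx3.90$ and $D_1^*\approx5.70$, so Theorem \ref{main} selects $n=1$. The smallest root of (\ref{algebraic}) is $z\approx0.4256$, which gives $\mathcal T\approx7.3857$. This agrees with the least of the ten times tabulated there.

For the availability, note that a cooling threshold with $\Delta_n\le\ell$ is a zero of $G_n$. Hence $\mathcal T$ is continuous and strictly increasing on $(0,\ell]$, and tends to zero as $D\to0$. Any value of $\rho$, once reached, can be held by an $X$-segment. The maximum work which can be extracted in a time $0<T\le\mathcal T(\ell)$ is therefore
\[
W(T)=E_0\left[1-a\cosh\big(\ell-\mathcal T^{-1}(T)\big)\right].
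\]
Its graph consists of the explicit arcs
\[
\big(T_n(z),\;E_0[1-a\cosh(\ell-D_n(z))]\big),\qquad z<\bar z_n,\quad \Delta_n<D_n(z)\le\min\{\ell,\Delta_{n+1}\}.
\]
The one-switching controls used in \cite{HSS15} give the true availability for all these durations if and only if $\omega_0/\omega_f\le r_1$. For larger ratios they do so exactly when $T\le\mathcal T(\Delta_1)$.

\subsection{Heating by quarter-period jumps}

For heating, the abnormal extremal $U_{n-1}(0)=(X_{\pi/2a}Y_{\pi/2})^n$ is a train of quarter periods, of the kind proposed in \cite{JA92}. It reaches $\rho_f=(2n+1)\ell$ in time $nP(0)$.

\begin{corollary}
For each $a$ there is a finite integer $n_0\ge\lfloor a^2/c\rfloor$ such that, for $n\geq1$, this control is optimal if and only if $n\le n_0$. The minimum heating time can be discontinuous only at the corresponding $n_0$ energies. At those with $n\le a^2/c$ it jumps by exactly $\pi/2$.
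\end{corollary}

\begin{proof}
If $n\le a^2/c$, then $\bar z_n=\infty$ and $\Delta_n=D_{n-1}(0)$. Theorem \ref{main} gives optimality, and (\ref{ends}) gives the jump.

Suppose that the train is not optimal for some $n$. Insert one more pair of segments, with $k_j=0$, into an optimal control written as in (\ref{word}). This adds $P(0)$ to the duration and $2\ell$ to the attenuation, so by (\ref{range}) the train for $n+1$ is not optimal either. Since $P(0)>L(0)/(2k_*)$, Corollary \ref{speed} shows that long trains are not optimal.

Finally, by Theorem \ref{main} a discontinuity requires a threshold $\Delta_n$ which is not a zero of $G_n$. At such a threshold the optimal control is $U_{n-1}(0)$.
\end{proof}

\section{Conclusions}
\label{sec:con}

We have identified every minimum-time control from thermal equilibrium to any attainable average energy of the quantum parametric oscillator, for all frequency ratios. The proof rests on two facts: consecutive families of extremals cross at most once, and all families share a supporting line. The solution gives the critical frequency ratios for thermal transitions, the sharp cooling rate and the finite-time availability. We have kept the frequency bounds of \cite{StefSIAM}. Wider bounds admit further types of extremals \cite{StefTAC} and are not treated here.

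\end{document}
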